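\documentclass[twocolumn]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Can a Captured Axion Star be Planet 9, and How Could We Tell?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Planet 9 has been proposed to be an axion star, as easy to capture as a free floating planet (FFP) and hard to tell from a primordial black hole (PBH). We go beyond both statements. First, we bound the absolute capture probability. If $5M_\oplus$ axion stars form $1\%$ of a standard halo, it is below $10^{-12}$ for all elastic channels together, and below $2\times10^{-6}$ when dissipation near the Sun is allowed. Second, we derive a sum rule for two-photon decay that holds for any density profile and to all orders in the photon coupling. The emission along a ray lies between $1$ and $\sec D$ times its perturbative value, where $D<\pi/2$ is the stability condition. For every coupling up to $99\%$ of the instability threshold, spontaneous and stimulated decay then give a signal-to-noise ratio $\lesssim10^{-4}$ in one year with a square kilometer of collecting area. For standard couplings, a ground-based radar of that size must emit about $10^{23}$ J. Third, we find a test that needs no photon coupling. In the mass range selected by the misalignment mechanism, the axion star brightens a background star by about $1\%$ for half an hour. The light curve separates it from a PBH or a planet and measures the axion mass.
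\end{abstract}

\maketitle

\section{Introduction}

Light pseudoscalars are among the best motivated candidates for dark matter. The QCD axion follows from the Peccei-Quinn solution of the strong-CP problem \cite{PQ}, and axion-like particles are common in string theory \cite{Axiverse}. We call both axions. At large occupation numbers they can settle into self-gravitating condensates, the axion stars reviewed in Ref.~\cite{Braaten}.

The clustered orbits of distant trans-Neptunian objects may point to an unseen Planet 9, of mass $5$--$15M_\oplus$ at a distance $r_9\sim300$--$1000$ AU \cite{P9}. Scholtz and Unwin suggested that it is a captured primordial black hole (PBH) \cite{Scholtz}, and Di and Shi that it is a captured axion star \cite{DiShi}. The latter found a capture rate comparable to that of a free floating planet (FFP), and a spontaneous decay line too faint to separate the star from a PBH. Di, Shi and Yi later proposed to stimulate the decay with a radio beam \cite{DiShiYi,DiYi}, adapting the echo method of Ref.~\cite{Arza}. Meanwhile, microlensing has limited compact objects of this mass to at most $1\%$ of dark matter \cite{Mroz}.

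In this work we replace the ratio of capture rates by an absolute bound that includes inelastic capture. We then bound the radio emission to all orders in the photon coupling, with or without illumination. Finally, we show that lensing identifies the star in the mass range favored in Ref.~\cite{DiShi}, where the decay line cannot be observed from the ground. All results are analytic. We set $c=\hbar=k_B=1$.

\section{Axion Stars}

We take the potential $m_\phi^2f_a^2[1-\cos(\phi/f_a)]$ and the interaction $g\phi F_{\mu\nu}\tilde F^{\mu\nu}/4$. We write $g=\alpha K/(2\pi f_a)$, where $K\sim1$ in standard models, but leave $K$ free. The decay rate of one axion is $\Gamma_\phi=g^2m_\phi^3/(64\pi)$.

A dilute star of mass $M$ exists for $M\le M_{\rm max}\simeq10.2f_a/(\sqrt G m_\phi)$ \cite{Chavanis,Levkov}. It is nonrelativistic when
\begin{equation}
GMm_\phi=0.11\left(\frac{M}{5M_\oplus}\right)\left(\frac{m_\phi}{10^{-6}\,{\rm eV}}\right)
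\end{equation}
is small, and we work to leading order in this quantity. For numerical values we use the standard fit to the ground state \cite{Schive},
\begin{equation}\label{profile}
\rho=\frac{\rho_c}{(1+r^2/r_s^2)^8},\qquad M=\frac{33\pi^2}{1024}\rho_cr_s^3 .
\end{equation}
Without self-interaction, $\rho_c=0.00440\,G^3M^4m_\phi^6$ \cite{Hui}, which fixes $r_s$. We include self-interaction variationally, as in Ref.~\cite{Chavanis}. At fixed shape, the gradient, gravitational and quartic energies scale as $M/r_s^2$, $-M^2/r_s$ and $-M^2/r_s^3$. Minimizing their sum gives
\begin{equation}\label{radius}
r_s=\frac{8.94\,s}{GMm_\phi^2},\qquad
s=\frac{1+\sqrt{1-M^2/M_{\rm max}^2}}{2}.
\end{equation}
Thus $s=1$ for negligible self-interaction and $s=1/2$ for a critical star. The column density at impact parameter $b$ is
\begin{equation}\label{Sigma}
\Sigma(b)=\frac{13M}{2\pi r_s^2}\left(1+\frac{b^2}{r_s^2}\right)^{-15/2}.
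\end{equation}
The general bounds (\ref{capture}), (\ref{raybound}) and (\ref{Lbound}) below do not depend on this fit.

\section{Capture Probability of Axion Stars}

References \cite{Scholtz,DiShi} compare the rates of one process, three-body capture in the Galactic field. This leaves out capture in the birth cloud \cite{Eroshenko} and in the birth cluster. It also treats the axion star as a point, although the star can lose orbital energy by being tidally excited or stripped. Liouville's theorem is known to limit the elastic capture of dark matter and interstellar objects \cite{Gould,Dehnen}. We extend that argument to inelastic capture.

Let $P_9$ be the probability that an axion star now orbits the Sun with semimajor axis at most $a_9$. It cannot exceed the expected number of such stars. We make three assumptions.

(i) Before the Sun forms, the mean phase-space density of axion stars is at most $f_{\rm max}$.

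(ii) Outside a sphere of radius $r_d$ around the Sun, each star moves as a test particle in a gravitational potential with arbitrary dependence on position and time. This includes the Galaxy, the birth cloud, passing stars and the planets.

(iii) A star that first enters the sphere with heliocentric speed above $v_d=2\sqrt{GM_\odot/r_d}$ is not retained. Nothing is assumed about the fate of slower stars.

The following estimates motivate (ii) and (iii). A star of half-mass radius $R$ has tidal radius $r_t=R(M_\odot/M)^{1/3}$. We choose $r_d=10\max(r_t,R_\odot)$, outside which the tide on a slow star is adiabatic. Even tidal disruption changes the specific orbital energy by only about $(M/M_\odot)^{1/3}GM_\odot/r_t$ \cite{Rees}. This is below $0.4GM_\odot/r_d$, whereas a star faster than $v_d$ has energy above $GM_\odot/r_d$. The drag in a crossing of the Sun is suppressed by $M/M_\odot$. Gas drag \cite{Ostriker} in a cloud of density $\rho_g=10^4M_\odot\,{\rm pc}^{-3}$ and sound speed $c_s=0.2$ km/s compresses phase space at the negligible rate $4\pi G^2M\rho_g/c_s^3\simeq4\times10^{-3}\,{\rm Myr}^{-1}$.

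Consider the stars that have not yet entered the sphere. By (ii), their phase-space density is constant along trajectories, and the sphere only removes stars from this population. Their density therefore never exceeds $f_{\rm max}$, in the heliocentric frame as in any other. A star now in orbit either belongs to this population or has left it.

Stars of the first kind number at most $f_{\rm max}V_9$, where $V_9$ is the phase-space volume of the orbits with $a\le a_9$. In the Delaunay actions $|J_z|\le J\le I\le\sqrt{GM_\odot a_9}$,
\begin{equation}
V_9=(2\pi)^3\!\int\! dI\,dJ\,dJ_z=\frac{8\pi^3}{3}(GM_\odot a_9)^{3/2}.
\end{equation}
By (iii), stars of the second kind made their first entry with $v\le v_d$. The rate of such entries is at most
\begin{equation}
4\pi r_d^2f_{\rm max}\int_0^{v_d}\!\pi v^3dv=16\pi^2(GM_\odot)^2f_{\rm max}.
\end{equation}
The radius $r_d$ cancels, and with it the size and structure of the star. Over the age $t_\odot$ of the Sun we obtain
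\begin{equation}\label{capture}
P_9\le f_{\rm max}\left[\frac{8\pi^3}{3}(GM_\odot a_9)^{3/2}+16\pi^2(GM_\odot)^2t_\odot\right].
\end{equation}

For $a_9=1000$ AU and $t_\odot=4.6$ Gyr, the two volumes are $7.9\times10^{-6}$ and $13.7$, in units of ${\rm pc^3\,(km/s)^3}$. We adopt the halo of Ref.~\cite{DiShi}, a Maxwellian with $v_0=220$ km/s and number density $n=7\,{\rm pc}^{-3}(\xi/0.01)(5M_\oplus/M)$, where $\xi=\Omega_{\rm AS}/\Omega_{\rm DM}$. Then $f_{\rm max}=n/(\pi^{3/2}v_0^3)$, and
\begin{equation}\label{capturenum}
P_9\le\left(9.3\times10^{-13}+1.6\times10^{-6}\right)\frac{\xi}{0.01}\,\frac{5M_\oplus}{M}.
\end{equation}
The first term is the elastic bound. The second is generous, since it counts every slow star that comes near the Sun as captured and then lifted to the orbit of Planet 9. The limit $\xi\le0.01$ \cite{Mroz} applies for $m_\phi\gtrsim10^{-10}$ eV, where the stars are smaller than their Galactic Einstein radii of several $10^6$ km.

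For $\xi=0.1$, $f_{\rm max}$ is five times the peak phase-space density of field FFPs used in Ref.~\cite{DiShi}, which reproduces the ratio found there. That ratio thus compares two probabilities that are both below $10^{-11}$. Planets can do much better, because they are born nearly at rest relative to the Sun's birth cluster. Estimates for capture there reach $5\times10^{-4}$ to $2\times10^{-3}$ under favorable conditions \cite{LiAdams,Parker}, although they drop sharply if supernova enrichment is also required \cite{Parker}. Equation (\ref{capture}) shows that halo axion stars gain nothing from such an environment. Their capture probability is below these estimates by a factor of at least 300, and by more than $10^8$ if the capture is elastic.

\section{Quantum Decay from Dilute Axion Stars}

The luminosity $M\Gamma_\phi$ used in Ref.~\cite{DiShi} omits stimulation, both by ambient radio waves \cite{Caputo} and by the decay photons themselves. The second effect leads to parametric resonance at large $g$ \cite{Hertzberg,Levkov}. Levkov, Panin and Tkachev found the resonance threshold and the gain at the center of the line \cite{Levkov}. Here we bound the power in the whole line.

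We start from their result that Maxwell's equations couple only counter-propagating waves along each ray. For a ray along $z$, write
\begin{equation}
A_x+iA_y=e^{im_\phi z/2-i\nu t}\left(u\,e^{-im_\phi t/2}+w\,e^{im_\phi t/2}\right).
\end{equation}
Here $u(z)$ describes right-moving photons of energy $m_\phi/2+\nu$, and $w(z)$ is the conjugate amplitude of left-moving photons of energy $m_\phi/2-\nu$. The binding energy is absorbed in $m_\phi$. The amplitudes obey \cite{Levkov}
\begin{equation}\label{ZS}
u'=i\nu u+qw,\qquad w'=-i\nu w-q^*u,
\end{equation}
where $|q|=g\sqrt{\rho/8}$ and the phase of $q$ is that of the axion field. The other polarization has $q\to-q$. We allow any bounded, continuous and integrable $q(z)$, and define
\begin{equation}
D=\int|q|\,dz .
\end{equation}
A static star resonates if $D\ge\pi/2$ on some ray \cite{Levkov}, so we take $D<\pi/2$.

Set $U=ue^{-i\nu z}$ and $W=we^{i\nu z}$, so that
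\begin{equation}\label{UW}
U'=qe^{-2i\nu z}W,\qquad W'=-q^*e^{2i\nu z}U .
\end{equation}
Let $(B,A)$ be the limit at $z\to+\infty$ of the solution that starts from $(U,W)=(0,1)$ at $z\to-\infty$. For real $\nu$, $|U|^2+|W|^2$ is conserved, so $|A|^2+|B|^2=1$. The incoming amplitudes are $U(-\infty)$ and $W(+\infty)$, and the outgoing one is $U(+\infty)=[U(-\infty)+BW(+\infty)]/A$. In the quantum theory this is a Bogoliubov transformation. For uncorrelated incoming modes with occupation numbers $n_1$ and $n_2$, it gives
\begin{equation}\label{bog}
n_{\rm out}-n_1=|\mathcal R|^2(1+n_1+n_2),\qquad \mathcal R=B/A .
\end{equation}
Spontaneous and stimulated emission are therefore both fixed by $\int|\mathcal R|^2d\nu$. We bound this integral in four steps.

First, for real $\nu$ the point $(U,W)$ moves on the unit sphere of $\mathbb C^2$ with speed $|q|$. It ends within an angle $D$ of its starting point. The cosine of the angle between the two points is ${\rm Re}\,A$. Using also $|\mathcal R|^2=|A|^{-2}-1$, we have
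\begin{equation}\label{ReA}
\cos D\le{\rm Re}\,A\le1,\qquad|\mathcal R|\le\tan D .
\end{equation}

Second, Eq.~(\ref{UW}) is equivalent to
\begin{align}\label{volterra}
W(z)=1-\int_{z_2<z_1<z}&dz_1dz_2\;q^*(z_1)q(z_2)\nonumber\\
&\times e^{2i\nu(z_1-z_2)}W(z_2).
\end{align}
For ${\rm Im}\,\nu\ge0$, the $j$th term of the iterated series is at most $D^{2j}/(2j)!$. Hence $A$ is bounded and analytic in the upper half-plane, and continuous up to the real axis. The bounded harmonic function ${\rm Re}\,A$ is the Poisson integral of its boundary values, so ${\rm Re}\,A\ge\cos D>0$ throughout the half-plane. Thus $1/A$ is also bounded and analytic there.

Third, take $\nu=i\eta$ with $\eta\to+\infty$. The $j$th term is at most $(D\max|q|/2\eta)^j$. In the first term, the kernel $2\eta e^{-2\eta(z_1-z_2)}$ tends to a delta function of unit weight. Therefore
\begin{equation}\label{asym}
A(i\eta)=1-\frac1{2\eta}\int|q|^2dz+o(1/\eta).
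\end{equation}

Fourth, consider the bounded harmonic function $h={\rm Re}\,(1/A-A)$. On the real axis, $h=|\mathcal R|^2\,{\rm Re}\,A\ge0$. Poisson's formula gives
\begin{equation}
\eta\,h(i\eta)=\frac1\pi\int\frac{\eta^2}{\nu^2+\eta^2}\,h(\nu)\,d\nu .
\end{equation}
As $\eta\to\infty$, the left side tends to $\int|q|^2dz$ by Eq.~(\ref{asym}). The right side tends to $\pi^{-1}\int h\,d\nu$ by monotone convergence. We arrive at the sum rule
\begin{equation}\label{sumrule}
\int|\mathcal R|^2\,{\rm Re}\,A\;d\nu=\pi\int|q|^2dz=\frac{\pi g^2\Sigma}{8},
\end{equation}
and Eq.~(\ref{ReA}) turns it into
\begin{equation}\label{raybound}
1\le\frac{8}{\pi g^2\Sigma}\int|\mathcal R|^2d\nu\le\sec D .
\end{equation}

Equation (\ref{ZS}) is the Zakharov-Shabat system \cite{ZS}, for which the threshold $\pi/2$ is also known \cite{Klaus}. Our argument follows that of its classical trace formula, which uses $\ln A$ and fixes $\int\ln(1+|\mathcal R|^2)d\nu$. Using $1/A-A$ instead gives control of the photon number itself. The bound is nearly attained. For $q=(D/\pi z_0)\,{\rm sech}(z/z_0)$ one has $|B|^2=\sin^2\!D/\cosh^2(\pi\nu z_0)$ \cite{Satsuma}. The middle member of Eq.~(\ref{raybound}) is then $\tan D/D$, which exceeds $(2/\pi)\sec D$.

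Now place a spherical star in radiation of brightness temperature $T$, so that $n_1=n_2=2T/m_\phi$. Summing Eq.~(\ref{bog}) over two polarizations, all directions and all rays, with mode density $(m_\phi/2)^2d\nu\,d\Omega/(2\pi)^3$, gives the line luminosity
\begin{equation}
L_\phi=\frac{m_\phi^3}{8\pi^2}\left(1+\frac{4T}{m_\phi}\right)\int d^2b\int|\mathcal R|^2d\nu .
\end{equation}
Equation (\ref{raybound}) then yields
\begin{equation}\label{Lbound}
M\le\frac{L_\phi}{\Gamma_\phi(1+4T/m_\phi)}\le\int\Sigma(b)\sec D(b)\,d^2b .
\end{equation}
As $g\to0$ both sides agree, and at $T=0$ we recover $L_\phi=M\Gamma_\phi$. For an anisotropic sky, the same expression gives the apparent luminosity, with $T$ the mean of the temperatures behind the star and in the opposite direction.

For the profile (\ref{profile}), $D(b)=D_0y$ with $y=(1+b^2/r_s^2)^{-7/2}$ and
\begin{align}\label{D0}
D_0&=\frac{5\pi}{16}\,g\,r_s\sqrt{\frac{\rho_c}{8}}=\frac{0.206}{\sqrt s}\,g\sqrt G\,Mm_\phi\nonumber\\
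&=4.9\times10^{-3}K\sqrt{1-s}.
\end{align}
Setting $D_0=\pi/2$ gives $g\sqrt GMm_\phi=7.63$ for $s=1$ and $gf_a=0.53$ for $s=1/2$. The numerical values of Ref.~\cite{Levkov} are $7.66$ and $0.52$, which checks Eqs.~(\ref{profile}) and (\ref{radius}).

The mass projected outside $b$ is $My^{13/7}$. The right side of Eq.~(\ref{Lbound}) is therefore at most $13M\Lambda/7$, where
\begin{equation}
\Lambda=\int_0^1\sec(D_0y)\,dy=\frac{\ln(\sec D_0+\tan D_0)}{D_0}.
\end{equation}
This grows only logarithmically at threshold, and $\Lambda=3.1$ at $D_0=0.99\,\pi/2$. Eliminating $g$ with Eq.~(\ref{D0}) gives $M\Gamma_\phi=0.117\,sD_0^2m_\phi/(GM)$. For every coupling up to $99\%$ of the threshold we thus find
\begin{equation}\label{Lmax}
L_\phi\le0.87\,sD_0^2\Lambda\,\frac{T+m_\phi/4}{GM}\le6.6\,\frac{T+m_\phi/4}{GM}.
\end{equation}

A telescope of area $\mathcal A$ collects the energy $E_r=L_\phi\mathcal At/(4\pi r_9^2)$ in a time $t$. With bandwidth $\mathcal B\ge1/t$, its signal-to-noise ratio is at most $E_r/(T_{\rm sys}\sqrt{\mathcal Bt})\le E_r/T_{\rm sys}$. Hence
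\begin{align}\label{SNR}
{\rm SNR}\le{}&1.1\times10^{-4}\left(\frac{T+m_\phi/4}{T_{\rm sys}}\right)\left(\frac{\mathcal A}{\rm km^2}\right)\left(\frac{t}{\rm yr}\right)\nonumber\\
&\times\left(\frac{5M_\oplus}{M}\right)\left(\frac{300\,{\rm AU}}{r_9}\right)^2 .
\end{align}
The system temperature includes the sky and the quantum noise $m_\phi/4$, so the first bracket is of order one or smaller. The sky that stimulates the decay also hides it. The nondetectability found in Ref.~\cite{DiShi} for spontaneous decay with $K=1$ thus extends to stimulated decay, with no remaining dependence on $m_\phi$, $f_a$ or $g$.

The same solution describes a radar. References \cite{DiShiYi,DiYi} use homogeneous rate equations, treat the echo as isotropic, and assume that the star intercepts 50 MW. Reference \cite{DiShiYi} notes that this needs an antenna gain of 220 dBi, which at a wavelength of 2.5 m corresponds to an aperture of 0.5 AU. In fact the echo is coherent and beamed backward, so a finite antenna deserves a separate calculation. The reflected field across the star is $\mathcal R(\nu,b)$ times the incident one. Fraunhofer diffraction and Eq.~(\ref{ReA}) bound the radar cross section in every direction and at every frequency:
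\begin{equation}\label{sigma}
\sigma\le\frac{m_\phi^2}{4\pi}\left[\int\tan D(b)\,d^2b\right]^2\le\frac{\pi}{25}\,m_\phi^2r_s^4(D_0\Lambda)^2 .
\end{equation}
The first bound is attained by exact backscattering at $\nu=0$. For the second, use $d^2b=(2\pi/7)r_s^2y^{-9/7}dy$ and $\tan x\le x\sec x$. Chebyshev's integral inequality then gives $\int_0^1y^{-2/7}\sec(D_0y)dy\le7\Lambda/5$.

For standard couplings $\Lambda\simeq1$. Inserting Eq.~(\ref{D0}) and $s^4(1-s)\le0.082$ gives
\begin{equation}
\sigma\le3.8\times10^5\,{\rm m^2}\,K^2\left(\frac{10^{-7}{\rm eV}}{m_\phi}\right)^6\left(\frac{5M_\oplus}{M}\right)^4 .
\end{equation}
If an antenna of area $\mathcal A$ emits the energy $E_t$ at wavelength $\lambda=4\pi/m_\phi$, it receives $E_r=E_t\mathcal A^2\sigma/(4\pi\lambda^2r_9^4)$. Even a coherent receiver needs $E_r\gtrsim T_{\rm sys}$, so
\begin{align}\label{radar}
E_t\gtrsim{}&\frac{1.1\times10^{23}\,{\rm J}}{K^2}\left(\frac{T_{\rm sys}}{10^5\,{\rm K}}\right)\left(\frac{\rm km^2}{\mathcal A}\right)^2\left(\frac{m_\phi}{10^{-7}{\rm eV}}\right)^4\nonumber\\
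&\times\left(\frac{M}{5M_\oplus}\right)^4\left(\frac{r_9}{300\,{\rm AU}}\right)^4 .
\end{align}
The reference mass corresponds to 12 MHz, near the ionospheric cutoff. Higher frequencies are worse, because the sky temperature falls more slowly than $m_\phi^{-4}$. A 1 TW transmitter would have to run for more than 3000 years, even with the position and frequency known. This conclusion is limited to standard couplings: at $99\%$ of threshold, which needs $K\gtrsim450$, Eq.~(\ref{sigma}) requires only $E_t\gtrsim10^{16}$ J.

\section{Lensing by Dilute Axion Stars}

If the axions come from the misalignment mechanism and the star is critical, Planet 9 corresponds to masses between $m_\phi=3.19\times10^{-10}$ eV for $5M_\oplus$ and $1.32\times10^{-10}$ eV for $15M_\oplus$ \cite{DiShi}. The line then lies at 16--39 kHz, out of reach from the ground. Such a star is, however, transparent and much larger than its Einstein radius
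\begin{equation}
R_E=\sqrt{4GMr_9}=2.6\times10^3\,{\rm km}\left(\frac{M}{5M_\oplus}\frac{r_9}{500\,{\rm AU}}\right)^{1/2}.
\end{equation}
Lensing and occultation by Planet 9 have been studied for ordinary and mirror planets \cite{Schneider,Wang}, and lensing by axion stars at Galactic distances in Refs.~\cite{Croon,Fujikura}. We apply the same optics to an axion star in the solar system.

For a distant source the convergence is $\kappa(b)=4\pi Gr_9\Sigma(b)$. By Eqs.~(\ref{radius}) and (\ref{Sigma}), its central value is
\begin{align}\label{kappa}
\kappa_0={}&\frac{26GMr_9}{r_s^2}=\frac{1.8\times10^{-3}}{s^2}\left(\frac{m_\phi}{3.19\times10^{-10}{\rm eV}}\right)^4\nonumber\\
&\times\left(\frac{M}{5M_\oplus}\right)^3\left(\frac{r_9}{500\,{\rm AU}}\right).
\end{align}
The shear $\gamma$ is the mean convergence inside $b$ minus $\kappa(b)$, so $0\le\gamma\le\kappa_0$. The magnification is then $\mu=[(1-\kappa)^2-\gamma^2]^{-1}=1+2\kappa+O(\kappa_0^2)$, and the light curve traces the column density directly. Along a track $b^2=b_0^2+v^2t^2$,
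\begin{equation}\label{curve}
\mu-1=\delta\left(1+\frac{v^2t^2}{r_s^2+b_0^2}\right)^{-15/2},
\end{equation}
where $\delta=2\kappa(b_0)$. The half width at half maximum, expressed as a length, is
\begin{equation}
\ell_{\rm AS}=0.311\sqrt{r_s^2+b_0^2}.
\end{equation}

At 500 AU, the central brightening $2\kappa_0$ is $1.4\%$ at the $5M_\oplus$ end of the misalignment range and $1.1\%$ at the $15M_\oplus$ end. We use the former as a benchmark. It has $r_s=7.7\times10^4$ km and $\ell_{\rm AS}\ge2.4\times10^4$ km. The transverse speed $v\simeq25$ km/s is mostly due to the Earth's orbit, and a central event lasts 32 minutes at half maximum. These values inherit the variational approximation in Eq.~(\ref{radius}).

A PBH gives $\mu-1\simeq2R_E^4/b^4$ for $b\gg R_E$. An event with the same small peak $\delta$ then has
\begin{equation}
\mu-1=\delta\left(1+\frac{v^2t^2}{b_0^2}\right)^{-2},\quad
\ell_{\rm PBH}=0.64\left(\frac2\delta\right)^{1/4}\!R_E .
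\end{equation}
For $\delta=1\%$, $\ell_{\rm PBH}=6\times10^3$ km, about four times shorter than any event of the benchmark star. To match the duration, a PBH would need $Mr_9$ about 15 times larger, and its wings would still fall too slowly. At the fixed offset $b=2.4\times10^4$ km, the brightening is $0.7\%$ for the axion star and $0.03\%$ for a PBH of equal mass. A planet acts as a point lens outside its limb and occults the source inside it. The three candidates are therefore distinct.

Once $r_9$ and $b_0$ are known, the height and width of the event give $\kappa_0$ and $r_s$. Equations (\ref{radius}) and (\ref{kappa}) then give
\begin{equation}\label{invert}
GM=\frac{\kappa_0r_s^2}{26\,r_9},\qquad m_\phi^2=\frac{232\,s\,r_9}{\kappa_0r_s^3}.
\end{equation}
Since $1/2\le s\le1$, the axion mass is fixed within a factor $\sqrt2$, even if $g=0$.

We now estimate the observational requirements. A star of magnitude 20 gives $\dot N\simeq1200$ photons per second in an 8 m telescope with $25\%$ throughput and a 100 nm band. We take a sky background $\dot N_{\rm sky}\simeq600\,{\rm s}^{-1}$. The squared shape of Eq.~(\ref{curve}) integrates to $t_{\rm eff}\ge0.47r_s/v\simeq1450$ s. The photon-limited significance, $\delta\dot N[t_{\rm eff}/(\dot N+\dot N_{\rm sky})]^{1/2}$, is about 16 for a central event and 8 for $b_0=0.311r_s$. For a sky density $N_*$ of such stars, events within this impact parameter occur at the rate
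\begin{equation}
\frac{0.62\,r_svN_*}{r_9^2}\simeq0.2\,{\rm yr}^{-1}\left(\frac{N_*}{10^4\,{\rm deg}^{-2}}\right),
\end{equation}
before losses to daylight and weather. This ranges from one event in a few decades near the Galactic poles to a few per year in the plane. Like a radar, the test needs the position of the object, so it is a means of identification rather than of discovery.

For $5M_\oplus$ at 500 AU, the brightening exceeds $0.1\%$ and the lens remains subcritical ($\kappa_0<1$) when
\begin{equation}\label{window}
2.3\times10^{-10}\,{\rm eV}\lesssim m_\phi/\sqrt s\lesssim1.5\times10^{-9}\,{\rm eV}.
\end{equation}
Both limits scale as $M^{-3/4}r_9^{-1/4}$. If the abundance constraint is dropped, this range also contains the QCD axion with $f_a\sim10^{16}$ GeV and $m_\phi\simeq6\times10^{-10}$ eV. Its star has $s\simeq1$ and gives a brightening of about $5\%$. At much larger $m_\phi$ the star lies well inside $R_E$ and lenses like a PBH.

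\section{Conclusions}

A halo axion star is an unlikely origin for Planet 9. Under assumptions (i)--(iii) and the present microlensing limit, its capture probability is below $10^{-12}$ through elastic processes and below $2\times10^{-6}$ with dissipation near the Sun. If Planet 9 is nevertheless an axion star, the sum rule (\ref{sumrule}) shows that its decay line stays about four orders of magnitude or more below the reach of a square-kilometer telescope, for any coupling up to $99\%$ of the resonance threshold. A ground-based radar does not help at standard couplings. Lensing does distinguish it from a PBH or a planet throughout the misalignment mass range, and it measures the axion mass.

The capture bound does not cover a star formed inside the solar system, and it weakens in proportion to $f_{\rm max}$ if axion stars form a cold Galactic component. The luminosity bound does not cover a star held at the resonance threshold by accretion \cite{Levkov}. For $m_\phi\gtrsim10^{-8}$ eV and standard couplings, we have found no practical way to distinguish the star from a PBH from the Earth.

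\end{document}
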